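# A short proof of the splitting law for 2 in radical extensions of ℚ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scofield and Smith determined the factorization of 2 in $\mathbb Q(\sqrt[n]{a})$, in sixteen cases, starting from Vélez's classification for $n=2^m$. We give a short, self-contained proof. We factor $x^n-a$ over the maximal unramified extension of $\mathbb Q_2$ and read off the action of Frobenius. The sixteen cases become one formula with two exceptions.

## 1. Introduction

Let $x^n-a\in\mathbb Z[x]$ be irreducible, with $a\ne0$, and let $K=\mathbb Q(\sqrt[n]{a})$.

### Previous results

Vélez [V] determined the factorization of a prime $p$ in $K$ when $n$ is a power of $p$. Smith [Sm] treated all odd $p$ and all $n$. Scofield and Smith [SS, Theorem 1.1] settled the remaining case, $p=2$ with $n$ arbitrary.

Theirs is the only proof of this last theorem that I know. It quotes Vélez's classification [V, Theorem 7], which has a dozen cases as restated in [SS, Theorem 3.1]. It then uses Ore's theorem on Newton polygons and residual polynomials to pass from $\mathbb Q(\sqrt[2^m]{a})$ to $K$, with a separate argument for residue field $\mathbb F_4$. One further case is quoted from [Sm].

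### Statement

Let $v$ be the valuation on $\overline{\mathbb Q}_2$ with $v(2)=1$ and $v(0)=\infty$. Write $n=2^mn_0$ and $a=2^{v(a)}a_0$, with $n_0$ and $a_0$ odd. Put

$$
d=\gcd(n_0,v(a)),\qquad r=n_0/d,\qquad k=v(v(a)),\qquad w=v(a_0-1),
$$

$$
c=\min(m,k,w-1),\qquad
w^*=\begin{cases}v(a_0+1)&\text{if }k=1,\\ w&\text{otherwise.}\end{cases}
$$

For odd $a$, this means $d=n_0$ and $k=\infty$.

We group the primes above 2 into two kinds of *blocks*.

- $A_j$ denotes a product $\prod_g\mathfrak p_g^{2^jr}$, where $g$ runs over the monic irreducible factors of $x^d-1$ in $\mathbb F_2[x]$, and $\mathfrak p_g$ has residue degree $\deg g$.
- $B_j$ denotes a product $\prod_g\mathfrak p_g^{2^jr}$, where $g$ runs over the monic irreducible factors of $x^d-1$ in $\mathbb F_4[x]$, and $\mathfrak p_g$ has residue degree $2\deg g$.

In a product of blocks all the primes are distinct, even if a symbol is repeated.

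**Theorem.** *We have*

$$
2\mathcal O_K=A_{m-c}\prod_{j=1}^{c}A_{m-j},\tag{1}
$$

*with the following two exceptions.*

**(a)** *If $c=w-1\ge1$, the pair $A_{m-c}A_{m-c}$ is replaced by $B_{m-c}$.*

**(b)** *If $1\le k<m$ and $w^*\ge k+2$, the block $A_{m-k+1}$ is replaced by $B_{m-k}$ when $w^*=k+2$, and by $A_{m-k}A_{m-k}$ when $w^*>k+2$.*

In case (b), either $k=1$, $w=1$ and $c=0$, or $k\ge2$ and $c=k<w-1$. Hence (a) and (b) never occur together, and in case (b) the block $A_{m-k+1}$ occurs exactly once in (1).

### What is new

The splitting law itself is that of [SS], and Section 4 recovers all sixteen of their cases. What is new is the uniform statement and its proof. The proof uses no result of [V], [Sm] or [SS], and no Newton polygons. In particular, it reproves Vélez's splitting law for 2.

The simplification comes from the choice of base field. A factorization over $\mathbb Q_2$ gives only the products $ef$, and one must still find $e$ and $f$ for each factor. Over the maximal unramified extension, $e$ is the degree of a factor and $f$ is the length of its Frobenius orbit. For the 2-power part of $n$, Frobenius acts by at most one change of sign.

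The ingredients are classical. Factoring a binomial after extracting as many $p$-th roots as possible is Vélez's idea, carried out over $\mathbb Q_p$; here I follow the accounts of his work in [Sm] and [SS]. Versions of (3) and (4) below, over $\mathbb Q_2$, appear in [SS, Theorem 3.1]. The analogue of $c$ for odd primes appears in [Sm]. Enlarging the residue field to its algebraic closure is a standard device, used for conductors of radical extensions by Obus [O].

## 2. Three lemmas

Let $U$ be the maximal unramified extension of $\mathbb Q_2$, and let $\sigma$ be its Frobenius automorphism. We use the following textbook facts.

**(F1)** The primes of $K$ above 2 correspond to the irreducible factors of $x^n-a$ over $\mathbb Q_2$. If $\theta$ is a root of a factor, the corresponding completion is $\mathbb Q_2(\theta)$ [N, II.8].

**(F2)** We have $v(U^\times)=\mathbb Z$, and $\sigma$ generates the Galois group of each finite subextension of $U/\mathbb Q_2$. For odd $d$, the field $U$ contains the group $\mu_d$ of $d$-th roots of unity. Reduction is injective on $\mu_d$, and $\sigma$ acts on it by squaring. If $L/\mathbb Q_2$ is finite, with ramification index $e$ and residue degree $f$, then $[L\cap U:\mathbb Q_2]=f$ and $[L:L\cap U]=e$ [N, II.7].

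**(F3)** The map $\lambda\mapsto(-3)^\lambda$ is an isomorphism $\mathbb Z_2\to1+4\mathbb Z_2$, and $v((-3)^\lambda-1)=2+v(\lambda)$ [Se, II.3]. Consequently, for odd $d$, every unit of $\mathbb Z_2$ is a $d$-th power.

Taking norms also gives:

$$
\text{if $\xi\ne0$ lies in an extension of $U$ of degree $N$, then }Nv(\xi)\in\mathbb Z.\tag{2}
$$

Irreducible factors are always counted up to constant multiples.

**Lemma 1.** *The primes of $K$ above 2 correspond to the $\sigma$-orbits of irreducible factors of $x^n-a$ over $U$. An orbit of $f$ factors of degree $e$ gives a prime with ramification index $e$ and residue degree $f$.*

*Proof.* Let $G$ be an irreducible factor over $\mathbb Q_2$, let $\theta$ be any root of $G$, and let $L=\mathbb Q_2(\theta)$ have invariants $e$ and $f$. Since $U/\mathbb Q_2$ is Galois, $[U(\theta):U]=[L:L\cap U]=e$. So $G$, which has degree $ef$, splits over $U$ into $f$ irreducible factors of degree $e$. They are conjugate over $\mathbb Q_2$, so they form one $\sigma$-orbit. Now apply (F1). ∎

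**Lemma 2.** *Let $u\in\mathbb Z_2^\times$ and $j\ge1$. The equation $z^{2^j}=u$ has a solution in $U$ if and only if $v(u-1)\ge j+1$. There is a solution with $\sigma z=-z$ if $v(u-1)=j+1$, and one with $\sigma z=z$ if $v(u-1)>j+1$. In particular, $-1$ is not a square in $U$.*

*Proof.* A solution satisfies $z\equiv1\pmod 2$, because 2 is a uniformizer of $U$ and the residue field has characteristic 2. Squaring $j$ times gives $u\equiv1\pmod{2^{j+1}}$.

Conversely, suppose $v(u-1)\ge j+1$. By (F3), $u=(-3)^{2^{j-1}\lambda}$, where $\lambda\in\mathbb Z_2$ is odd exactly when $v(u-1)=j+1$. If $\lambda$ is even, take $z=(-3)^{\lambda/2}$. If $\lambda$ is odd, take $z=(\omega-\omega^2)(-3)^{(\lambda-1)/2}$, where $\omega$ is a primitive cube root of unity. This works because $(\omega-\omega^2)^2=-3$ and $\sigma\omega=\omega^2$. ∎

Part (i) of the next lemma is the 2-power case of the Vahlen–Capelli criterion [L, VI.9]; we include the standard proof. The identity in (ii) is Sophie Germain's.

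**Lemma 3.** *Let $N\ge2$ be a power of 2.*

*(i) Let $b$ be a nonsquare in a field $F$ of characteristic 0. If $y^N-b$ is reducible over $F$, then $N\ge4$ and $b=-4\gamma^4$ for some $\gamma\in F$.*

*(ii) If $N\ge4$ and $\gamma\in U^\times$, then both factors in*

$$
y^N+4\gamma^4=(y^{N/2}+2\gamma y^{N/4}+2\gamma^2)(y^{N/2}-2\gamma y^{N/4}+2\gamma^2)\tag{3}
$$

*are irreducible over $U$.*

*Proof.* (i) We use induction on $N$, for all $F$ at once. The case $N=2$ is clear. Let $N\ge4$, let $\theta$ be a root of degree less than $N$, and put $\delta=\theta^{N/2}$. Then $\delta^2=b$ and $[F(\delta):F]=2$, so $y^{N/2}-\delta$ is reducible over $F(\delta)$. By induction, $\delta$ or $-\delta$ is a square in $F(\delta)$. Write $\pm\delta=(s+t\delta)^2$ with $s,t\in F$. Then $s^2+bt^2=0$ and $2st=\pm1$, so $b=-4s^4$.

(ii) Every root has valuation $(1+2v(\gamma))/(N/2)$. By (2), its degree over $U$ is a multiple of $N/2$. ∎

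## 3. Proof of the theorem

Put $q=2^m$. By (F3), $a_0=u^d$ for some $u\in\mathbb Z_2^\times$. Thus $a=\alpha^d$, where $\alpha=2^{v(a)/d}u$. Since $d$ is odd,

$$
v(v(\alpha))=k\qquad\text{and}\qquad v(u\pm1)=v(a_0\pm1).
$$

The second equality holds because $u^d\pm1$ is $u\pm1$ times a sum of $d$ units of $\mathbb Z_2$.

We first factor $y^q-\alpha$ over $U$, and then obtain the factors of $x^n-a$ by substitution.

### Step 1. Differences of squares

By Lemma 2, $\alpha$ is a $2^j$-th power in $U$ exactly when $j\le\min(k,w-1)$. So $c$ is the largest such $j$ not exceeding $m$. By the same lemma, we can write $\alpha=\beta^{2^c}$, where $\sigma\beta=-\beta$ in case (a) and $\sigma\beta=\beta$ otherwise. Then

$$
y^q-\alpha=\bigl(y^{2^{m-c}}-\beta\bigr)\prod_{j=1}^{c}\bigl(y^{2^{m-j}}+\beta^{2^{c-j}}\bigr).\tag{4}
$$

Frobenius fixes every factor, except that in case (a) it swaps the two factors $y^{2^{m-c}}\pm\beta$.

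### Step 2. At most one factor splits further

Each factor in (4) has the form $y^{2^{m-j}}-b$, with $0\le j\le c$ and $b^{2^j}=\alpha$. If the factor is not linear, then $b$ is not a square in $U$. For $j=c$, this follows from the maximality of $c$. For $j<c$, it holds because $-b$ is a square and $-1$ is not.

Suppose the factor is reducible. By Lemma 3(i), $j\le m-2$ and $b=-4\gamma^4$ with $\gamma\in U$. Then $v(\alpha)=2^{j+1}(1+2v(\gamma))$, so $j=k-1$. Hence $1\le k<m$ and

$$
\alpha=(-4\gamma^4)^{2^{k-1}}.\tag{5}
$$

Now assume only that $1\le k<m$, and regard (5) as an equation for $\gamma\in U$. Write $v(\alpha)=2^k(2\ell+1)$ and $\gamma=2^\ell z$. The equation becomes

$$
z^{2^{k+1}}=u^*,\qquad\text{where }u^*=(-1)^{2^{k-1}}u\ \text{ and }\ v(u^*-1)=w^*.
$$

By Lemma 2, it is solvable exactly when $w^*\ge k+2$. So outside case (b), all the factors in (4) are irreducible.

In case (b), Lemma 2 gives a solution of (5) with $\sigma\gamma=-\gamma$ if $w^*=k+2$, and with $\sigma\gamma=\gamma$ if $w^*>k+2$. Exactly one factor in (4) has $j=k-1$, and it equals $y^{2^{m-k+1}}+4\gamma^4$:

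- If $k=1$, then $c=0$. The factor is $y^q-\alpha$, and $\alpha=-4\gamma^4$ by (5).
- If $k\ge2$, then $c=k$, and the factor is $y^{2^{m-k+1}}+\beta^2$. By (5), both $\beta$ and $2\gamma^2$ are $2^k$-th roots of $\alpha$. They agree up to sign because $\sqrt{-1}\notin U$, so $\beta^2=4\gamma^4$.

By Lemma 3(ii), this factor splits into two irreducible factors of degree $2^{m-k}$. Formula (3) shows that $\sigma$ swaps them if $w^*=k+2$ and fixes them if $w^*>k+2$.

We have shown that the $\sigma$-orbits of the monic irreducible factors of $y^q-\alpha$ match the blocks in the theorem. For each $A_j$ there is one fixed factor of degree $2^j$. For each $B_j$ there is one swapped pair of factors of degree $2^j$.

### Step 3. Each orbit gives a block

Let $P$ run over the monic irreducible factors of $y^q-\alpha$ over $U$. Since $d$ is odd, $\zeta\mapsto\zeta^q$ permutes $\mu_d$, and

$$
x^n-a=\prod_{\zeta\in\mu_d}\bigl((\zeta x^r)^q-\alpha\bigr)=\prod_P\ \prod_{\zeta\in\mu_d}P(\zeta x^r).\tag{6}
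$$

Let $\theta$ be a root of $P(\zeta x^r)$. The degree $[U(\theta):U]$ is divisible by $\deg P$, because $\zeta\theta^r$ is a root of $P$. It is divisible by $r$ by (2), because $v(\theta^q)=v(a)/n_0$ has denominator $r$ in lowest terms. As $\deg P$ is a power of 2 and $r$ is odd, the degree is $r\deg P$. So the factors $P(\zeta x^r)$ are irreducible over $U$. They are pairwise non-proportional, since $x^n-a$ is separable.

Frobenius acts on these factors by $(P,\zeta)\mapsto(\sigma P,\zeta^2)$. Fix $P$, of degree $2^j$, and let $\Omega$ be its orbit, of length $f\in\{1,2\}$. The $\sigma$-orbits on $\Omega\times\mu_d$ correspond to the $\sigma^f$-orbits on $\{P\}\times\mu_d$, and are $f$ times as long. The latter are the orbits of $\zeta\mapsto\zeta^{2^f}$ on $\mu_d$. After reduction, they are the sets of roots of the irreducible factors $g$ of $x^d-1$ over $\mathbb F_{2^f}$.

By Lemma 1, $\Omega$ therefore contributes one prime for each such $g$, with ramification index $2^jr$ and residue degree $f\deg g$. This is a block $A_j$ if $f=1$ and a block $B_j$ if $f=2$. The theorem follows. ∎

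## 4. The sixteen cases of Scofield and Smith

Each case of [SS, Theorem 1.1] is obtained by evaluating $c$ and checking conditions (a) and (b). Their $w$ and $w_0$ are both our $w$, and their $t$ is $\max(0,w-2)$. In every case, their polynomial $g$ is congruent to $x^d-1$ modulo 2. Their products indexed by $i$ are our $A$-blocks, and those indexed by $j$ are our $B$-blocks.

Write $T_i=A_iA_{i+1}\cdots A_{m-1}$, which is empty for $i=m$.

| Case in [SS] | Range | Further conditions | $c$ | Exception | $2\mathcal O_K$ |
|---|---|---|---|---|---|
| I, II | $m=0$ or $k=0$ | none | $0$ | none | $A_m$ |
| III.i, IV.Ø.1 | $1\le m\le k$ | $w=1$ | $0$ | none | $A_m$ |
| III.ii, IV.Ø.2 | $1\le m\le k$ | $2\le w\le m+1$ | $w-1$ | (a) | $B_{m-w+1}T_{m-w+2}$ |
| III.iii, IV.Ø.3 | $1\le m\le k$ | $w>m+1$ | $m$ | none | $A_0T_0$ |
| IV.i.1 | $1\le k<m$ | $w=1$, and either $v(a_0+1)=2$ or $k\ge2$ | $0$ | none | $A_m$ |
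| IV.i.2 | $1=k<m$ | $v(a_0+1)=3$ | $0$ | (b) | $B_{m-1}$ |
| IV.i.3 | $1=k<m$ | $v(a_0+1)\ge4$ | $0$ | (b) | $A_{m-1}A_{m-1}$ |
| IV.ii | $1\le k<m$ | $w=2$ | $1$ | (a) | $B_{m-1}$ |
| IV.iii.1 | $1\le k<m$ | $3\le w\le k+1$ | $w-1$ | (a) | $B_{m-w+1}T_{m-w+2}$ |
| IV.iii.2 | $1=k<m$ | $w\ge3$ | $1$ | none | $A_{m-1}A_{m-1}$ |
| IV.iii.3 | $2\le k<m$ | $w=k+2$ | $k$ | (b) | $A_{m-k}A_{m-k}B_{m-k}T_{m-k+2}$ |
| IV.iii.4 | $2\le k<m$ | $w>k+2$ | $k$ | (b) | $A_{m-k}A_{m-k}A_{m-k}A_{m-k}T_{m-k+2}$ |

These are exactly the factorizations stated in [SS].

Their Case I, where $na$ is odd, also gives generators for the primes. There the discriminant $\pm n^na^{n-1}$ of $x^n-a$ is odd, so $\mathbb Z[\sqrt[n]{a}]$ has odd index in $\mathcal O_K$. Hence $\mathcal O_K/2\mathcal O_K\cong\mathbb F_2[x]/(x^n-a)$. The primes above 2 are therefore $(2,g(\sqrt[n]{a}))$, where $g$ runs over lifts of the irreducible factors of $x^n-a$ modulo 2.

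This proves [SS, Theorem 1.1] in full. Its normalization that $a$ be $n$-th power free was not needed.

**Example.** Let $n=80$ and $a=2^{20}\cdot17$. Then $m=4$, $k=c=2$, $w=w^*=4$, $d=5$ and $r=1$. Formula (1) reads $A_2A_2A_3$, and exception (b) turns it into $A_2A_2B_2$. The irreducible factors of $x^5-1$ have degrees $1,4$ over $\mathbb F_2$ and $1,2,2$ over $\mathbb F_4$. So there are seven primes above 2, each with ramification index 4, and their residue degrees are $1,4,1,4,2,4,4$. This agrees with [SS, Example 5.2].
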